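\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\dd}{\,{\rm d}}

\title[The majorant property for arithmetic sets]
{A short proof of the Hardy--Littlewood majorant property for arithmetic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krause, Mirek and Trojan proved the Hardy--Littlewood majorant property for a
family of sparse sets $\{n\in\NN:\{\pm\varphi_1(n)\}<\psi(n)\}$ defined by
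regularly varying functions. We give a short proof of their theorem, with
weaker hypotheses and a range of exponents that contains theirs. On each
dyadic block the set is trapped between two tent functions. One application of
the Cauchy--Schwarz inequality then shows that a trigonometric polynomial with
frequencies in the set has little $L^2$ mass where it is large. Apart from
Parseval's identity, the only result quoted is van der Corput's second
derivative test.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi it}$. A set $\BB\subseteq\NN$ has the \emph{majorant
property} at the exponent $p\ge2$ if there is a constant $\mathbf C_p$ such that
\begin{equation}
  \label{eq:maj}
  \Big\|\sum_{n\in\BB\cap[1,N]}a_ne(n\xi)\Big\|_{L^p(\TT)}
  \le \mathbf C_p\Big\|\sum_{n\in\BB\cap[1,N]}e(n\xi)\Big\|_{L^p(\TT)}
\end{equation}
for all $N\in\NN$ and all complex numbers $a_n$ with $|a_n|\le1$. The question
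goes back to Hardy and Littlewood \cite{HL}. When $p$ is an even integer,
Parseval's identity gives \eqref{eq:maj} for every set, with $\mathbf C_p=1$.
For the other exponents Bachelis \cite{Ba} showed that no constant serves all
sets. The loss can even be a power of $N$, by work of Green and Ruzsa \cite{GR}
for $p=3$ and of Mockenhaupt and Schlag \cite{MS} in general.

Particular sets behave better. Random sets lose at most $N^\varepsilon$ with
high probability \cite{MS}, and Green \cite{G} proved \eqref{eq:maj} for the
primes on the way to Roth's theorem in the primes. Krause, Mirek and Trojan
\cite{KMT} established \eqref{eq:maj} for a large deterministic family of sets
of density zero. It includes $\{\lfloor n\log n\rfloor\}$ for all $p\ge2$, and
the Piatetski-Shapiro sets $\{\lfloor n^c\rfloor\}$, $1<c<6/5$, for $p$ above a
threshold depending on $c$. Daskalakis \cite{D} extended their restriction
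estimate and treated the primes in such sets. For $\{\lfloor n^c\rfloor\}$
itself, restriction estimates in wider ranges were obtained by Sun, Du and Pan
\cite{SDP} and by Chapman, Chow and Holdridge \cite{CCH}. The purpose of this
note is to prove the theorem of \cite{KMT} by a shorter route.

\subsection{Statement of the results}
We recall the classes of functions used in \cite{KMT}.

\begin{definition}
The class $\calL$ consists of the functions
\[
  \ell(x)=\exp\Big(\int_{x_0}^x\frac{\vartheta(t)}{t}\dd t\Big),
  \qquad x\ge x_0,
\]
where $\vartheta$ is a real $C^2$ function and $\vartheta(x)$,
$x\vartheta'(x)$, $x^2\vartheta''(x)$ tend to $0$ as $x\to\infty$. Such an
$\ell$ belongs to $\calL_0$ if, in addition, $\ell(x)\to\infty$, the function
$\vartheta$ is positive and decreasing,
$\vartheta(x)\gtrsim_\varepsilon x^{-\varepsilon}$ for each $\varepsilon>0$,
and both $x\vartheta'(x)$ and $x^2\vartheta''(x)$ are $o(\vartheta(x))$.
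\end{definition}

\begin{definition}
For $c\in[1,2)$, the class $\calR_c$ consists of the increasing convex
functions $h:[x_0,\infty)\to[1,\infty)$ with $h(x)=x^c\ell(x)$, where
$\ell\in\calL$ if $c>1$ and $\ell\in\calL_0$ if $c=1$.
\end{definition}

Throughout, $c_1,c_2\in[1,2)$, and $\varphi_1,\varphi_2$ are the inverses of
fixed functions $h_1\in\calR_{c_1}$, $h_2\in\calR_{c_2}$. Let $\psi$ be a
function with values in $(0,1/2]$ such that $\psi(x)/\varphi_2'(x)\to1$. The
conditions on $\psi'$ and $\psi''$ imposed in \cite{KMT} will not be needed.
Put
\[
  \BB_\pm=\big\{n\in\NN:\{\pm\varphi_1(n)\}<\psi(n)\big\}.
\]
Changing finitely many elements of these sets has no effect on the proof, so it
does not matter how we treat the small $n$ at which $\varphi_1$ or $\psi$ is
undefined. Up to such a change, the choice $h_1=h_2=h$ and
$\psi(x)=\varphi_1(x+1)-\varphi_1(x)$ gives
$\BB_-=\{\lfloor h(n)\rfloor:n\in\NN\}$.

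The following statement combines Theorems 1 and 2 of \cite{KMT}.

\begin{theorem}[Krause, Mirek and Trojan]
  \label{thm:1}
  If $c_1\in[1,2)$ and $c_2\in[1,6/5)$, then $\BB_+$ and $\BB_-$ satisfy
  \eqref{eq:maj} for every
  \[
    p\ge p(c_1,c_2)=2+\frac{12-12/c_2}{1/c_1+3/c_2-3}.
  \]
  In particular, if $c_2=1$, they satisfy \eqref{eq:maj} for every $p\ge2$.
\end{theorem}

Our argument gives somewhat more. Set
\[
  \gamma=1/c_1,\qquad \beta=1-1/c_2,\qquad
  \kappa=\min\{\gamma-\beta,\ 2-\gamma-3\beta\}.
\]
Note that $0\le\beta<1/2<\gamma\le1$.

\begin{theorem}
  \label{thm:2}
  If $c_1,c_2\in[1,2)$ and $\kappa>0$, then $\BB_+$ and $\BB_-$ satisfy
  \eqref{eq:maj} for every $p>2+4\beta/\kappa$.
\end{theorem}

When $c_1=c_2=c$ the threshold is $2+4(c-1)/(2-c)$. For the set
$\{\lfloor n^c\rfloor\}$ this exponent is due to Sun, Du and Pan
\cite[Section 4]{SDP}, and for $c>4/3$ the range $p>4$ of
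\cite[Proposition 3.2]{CCH} is better.

Let us compare the methods. The proofs in \cite{KMT,SDP,CCH} begin with an
asymptotic formula for the Fourier transform of the weighted set. This calls
for a truncated expansion of the sawtooth function, separate estimates for the
truncation errors, and the removal of smooth weights. The $L^p$ bound is then
deduced by $TT^*$ and Riesz--Thorin interpolation in \cite{KMT}, and by counting
well-spaced large values at every dyadic height in \cite{SDP,CCH}.

We avoid both stages. Since \eqref{eq:maj} allows a constant, it is enough to
bound the indicator of the set from above and below. On a dyadic block this is
done by tent functions of fixed width, whose Fourier series can be summed
against van der Corput's bound without truncation (Proposition
\ref{prop:block}). For the $L^p$ bound, we test the polynomial against its own
restriction to the set where it is large. The error term is absorbed into the
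left-hand side, so one height suffices and there is nothing to interpolate
(Lemma \ref{lem:large}).

These devices have a history. Trapping an interval between functions with good
Fourier series is classical in the theory of uniform distribution
\cite[Chapter 1]{M}, and a smooth majorant for the Piatetski-Shapiro set
appears in \cite[Lemma 2.2]{ZZ}. Green and Tao \cite{GT} obtain restriction
estimates from a majorant of the set. Lemma \ref{lem:large} is a variant of the
Tomas--Stein argument \cite{T} in Bourgain's discrete form \cite{Bo}, in which
large and small values are treated separately; see \cite[Section 3]{HH} for an
account. The use of the second derivative test, and the lower bound for the
right-hand side of \eqref{eq:maj}, are as in \cite{KMT}.

\section{The sets $\BB_\pm$ on dyadic blocks}

From now on $\kappa>0$. We fix a sign and write $\BB=\BB_\pm$ and
$u=\pm\varphi_1$. Implied constants and $o(1)$ terms may depend on
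$h_1,h_2,\psi$ and $p$ only. For finitely supported $r$ on $\ZZ$ and for
$g\in L^1(\TT)$, let
\[
  \calF r(\xi)=\sum_{n\in\ZZ}r(n)e(n\xi),\qquad
  \hat g(n)=\int_\TT g(\xi)e(-n\xi)\dd\xi.
\]
All the arithmetic information we need is contained in the next proposition.

\begin{proposition}
  \label{prop:block}
  Let $X$ be a sufficiently large real number, $A=\BB\cap(X,2X]$ and
  $\delta=\psi(X)$. Then $|A|\simeq\delta X$, and there is a finitely supported
  function $r:\ZZ\to\RR$ such that
  \[
    \ind{A}\le8\delta+r\quad\text{on }\ZZ,\qquad
    \|\calF r\|_{L^\infty(\TT)}\le\delta X^{1-\kappa/2+o(1)}.
  \]
\end{proposition}

We first record the sizes of $\psi$ and $u''$. Say that an eventually positive
function $f$ has \emph{index} $a$ if $f(tx)/f(x)\to t^a$ as $x\to\infty$,
uniformly for $t\in[1,2]$. Indices add under multiplication and are unchanged
by asymptotic equivalence. If $xf'(x)/f(x)\to a$, then integrating over
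$[x,tx]$ shows that $f$ has index $a$. If $f$ has index $a$, then comparing its
values at $x,x/2,x/4,\ldots$ gives $f(x)=x^{a+o(1)}$.

\begin{lemma}
  \label{lem:index}
  The function $|u''|$ has index $\gamma-2$. The function $\psi$ has index
  $-\beta$ and tends to $0$.
\end{lemma}

\begin{proof}
Let $h\in\calR_c$ have inverse $\varphi$, and put $\omega=c-1+\vartheta$.
Whether $c>1$ or $c=1$, the function $\omega$ is eventually positive and
$y\omega'(y)=o(\omega(y))$. Hence
\[
  h'(y)=(1+\omega)\frac{h(y)}{y}\sim\frac{c\,h(y)}{y},\qquad
  h''(y)=\big(\omega(1+\omega)+y\omega'\big)\frac{h(y)}{y^2}
  \sim\frac{c\,\omega(y)h(y)}{y^2}.
\]
With $y=\varphi(x)$ this gives
\[
  \varphi'(x)=\frac1{h'(y)}\sim\frac{\varphi(x)}{cx},\qquad
  -\varphi''(x)=\frac{h''(y)}{h'(y)^3}
  \sim\frac{\omega(\varphi(x))\,\varphi(x)}{c^2x^2}.
\]
By the criterion on $xf'/f$, the function $\varphi$ has index $1/c$ and
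$\omega\circ\varphi$ has index $0$. So $\varphi'$ has index $1/c-1$ and
$|\varphi''|$ has index $1/c-2$. Also $\varphi'\to0$, because
$h(y)/y\to\infty$. Apply this to $h_1$ and $h_2$.
\end{proof}

We shall use van der Corput's second derivative test \cite[Theorem 2.2]{GK}. It
states that if $X\ge1$, and $f\in C^2([X,2X])$ is real and satisfies
$\mu\le|f''|\le C\mu$ for some $\mu>0$, then
\begin{equation}
  \label{eq:vdc}
  \Big|\sum_{X<n\le2X}e(f(n))\Big|\lesssim_C X\mu^{1/2}+\mu^{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Let $I=\ZZ\cap(X,2X]$ and $\lambda=|u''(X)|$. By Lemma \ref{lem:index}, for
large $X$ we have $\delta\le1/8$,
\[
  \delta=X^{-\beta+o(1)},\qquad\lambda=X^{\gamma-2+o(1)},
\]
and, on $[X,2X]$, both $\delta/2\le\psi\le2\delta$ and $|u''|\simeq\lambda$.

Let $\|t\|$ be the distance from $t$ to $\ZZ$. For $0<\rho\le1/2$ consider the
tent function
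\[
  \Lambda_\rho(t)=\max\Big\{0,\,1-\frac{\|t\|}{\rho}\Big\}
  =\rho+\sum_{m\ne0}b_me(mt),\qquad
  b_m=\frac{\sin^2(\pi m\rho)}{\pi^2m^2\rho}.
\]
If $n\in I$ and $0<\{u(n)\}<\delta/2$, then $n\in A$. If $n\in A$, then
$\|u(n)\|<2\delta$. Therefore
\begin{equation}
  \label{eq:trap}
  \Lambda_{\delta/4}\big(u(n)-\delta/4\big)\le\ind{A}(n)
  \le2\Lambda_{4\delta}\big(u(n)\big),\qquad n\in I.
\end{equation}

Since $0\le b_m\le\min\{\rho,\rho^{-1}m^{-2}\}$, splitting at $|m|=1/\rho$ gives
$\sum_{m\ne0}b_m|m|^{s}\lesssim\rho^{-s}$ for $s=\pm1/2$. Apply \eqref{eq:vdc}
to $f(x)=mu(x)+\xi x$, with $\mu\simeq|m|\lambda$. For
$\rho\in\{\delta/4,4\delta\}$ we obtain, uniformly in $\tau,\xi\in\RR$,
\begin{equation}
  \label{eq:tent}
  \begin{aligned}
  \Big|\sum_{n\in I}\big(\Lambda_\rho(u(n)-\tau)-\rho\big)e(n\xi)\Big|
  &\lesssim\sum_{m\ne0}b_m\big(X(|m|\lambda)^{1/2}+(|m|\lambda)^{-1/2}\big)\\
  &\lesssim\delta X\big(\lambda^{1/2}\delta^{-3/2}
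    +X^{-1}(\lambda\delta)^{-1/2}\big)\\
  &\le\delta X^{1-\kappa/2+o(1)}.
  \end{aligned}
\end{equation}
In the last step, the two terms in parentheses are
$X^{-(2-\gamma-3\beta)/2+o(1)}$ and $X^{-(\gamma-\beta)/2+o(1)}$.

Summing \eqref{eq:trap} over $I$ and using \eqref{eq:tent} with $\xi=0$ gives
\[
  (1/4-o(1))\,\delta X\le|A|\le(8+o(1))\,\delta X.
\]
Finally, put $r(n)=2\Lambda_{4\delta}(u(n))-8\delta$ for $n\in I$, and $r(n)=0$
otherwise. The two required properties of $r$ follow from \eqref{eq:trap} and
\eqref{eq:tent}.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

The theorems will follow by summing an estimate for a single block.

\begin{proposition}
  \label{prop:Lp}
  Let $p>2+4\beta/\kappa$. For all sufficiently large $X$ and all $|a_n|\le1$,
  \[
    \Big\|\sum_{n\in\BB\cap(X,2X]}a_ne(n\xi)\Big\|_{L^p(\TT)}
    \lesssim\psi(X)X^{1-1/p}.
  \]
\end{proposition}

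We deduce it from a lemma about arbitrary finite sets.

\begin{lemma}
  \label{lem:large}
  Let $A\subset\ZZ$ have $M\ge1$ elements, and let $\alpha,\Delta>0$. Suppose
  that $\ind{A}\le\alpha+r$ on $\ZZ$, where $r$ is real and finitely supported
  and $\|\calF r\|_{L^\infty}\le\Delta$. If $F(\xi)=\sum_{n\in A}a_ne(n\xi)$
  with $|a_n|\le1$, then for every $p\ge2$
  \[
    \int_\TT|F|^p\le2\alpha M^{p-1}+M(2\Delta M)^{p/2-1}.
  \]
\end{lemma}

\begin{proof}
Put
\[
  E=\{\xi\in\TT:|F(\xi)|^2>2\Delta M\},\qquad g=F\ind{E},\qquad
  J=\int_E|F|^2.
\]
Then $\|g\|_{L^2}^2=J$ and $\|g\|_{L^1}\le J/\sqrt{2\Delta M}$. Consequently
\[
  \sum_{n\in\ZZ}r(n)|\hat g(n)|^2
  =\int_\TT\int_\TT g(\xi)\overline{g(\eta)}\,\calF r(\eta-\xi)\dd\xi\dd\eta
  \le\Delta\|g\|_{L^1}^2\le\frac{J^2}{2M}.
\]
As $J=\int_\TT F\bar g=\sum_{n\in A}a_n\overline{\hat g(n)}$, the
Cauchy--Schwarz inequality and Parseval's identity give
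\[
  J^2\le M\sum_{n\in A}|\hat g(n)|^2
  \le M\sum_{n\in\ZZ}\big(\alpha+r(n)\big)|\hat g(n)|^2
  \le\alpha MJ+\frac{J^2}{2}.
\]
Thus $J\le2\alpha M$. Since $|F|\le M$, the integral of $|F|^p$ over $E$ is at
most $M^{p-2}J\le2\alpha M^{p-1}$. Since $\int_\TT|F|^2\le M$, the integral over
$\TT\setminus E$ is at most $(2\Delta M)^{p/2-1}M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lp}]
By Proposition \ref{prop:block}, Lemma \ref{lem:large} applies to
$A=\BB\cap(X,2X]$ with $\alpha=8\delta$, $M\simeq\delta X$ and
$\Delta=\delta X^{1-\kappa/2+o(1)}$. It yields
\[
  \int_\TT|F|^p\lesssim(\delta X)^{p-1}\big(\delta+X^{-\kappa(p-2)/4+o(1)}\big).
\]
We have $\delta=X^{-\beta+o(1)}$ and $\kappa(p-2)/4>\beta$, so the right-hand
side is $O(\delta^pX^{p-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Write $\BB_N=\BB\cap[1,N]$. If $|\xi|\le1/(6N)$, then $\cos(2\pi n\xi)\ge1/2$
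for $1\le n\le N$. Hence
\begin{equation}
  \label{eq:lower}
  \Big\|\sum_{n\in\BB_N}e(n\xi)\Big\|_{L^p(\TT)}
  \ge\tfrac12(3N)^{-1/p}|\BB_N|.
\end{equation}
The left-hand side of \eqref{eq:maj} is at most $|\BB_N|$, so this settles any
bounded range of $N$.

The function $G(X)=\psi(X)X^{1-1/p}$ has index $1-\beta-1/p$, which is positive
because $\beta<1/2$ and $p>2$. We may therefore fix $q\in(0,1)$ and $X_0$ such
that, for all $X\ge X_0$, Propositions \ref{prop:block} and \ref{prop:Lp} hold
and $1\le G(X)\le qG(2X)$. Let $N\ge2X_0$. The blocks $(2^{-j}N,2^{1-j}N]$ with
$j\ge1$ and $2^{-j}N\ge X_0$ cover all but at most $2X_0$ of the integers in
$[1,N]$. By the triangle inequality and Proposition \ref{prop:Lp},
\[
  \Big\|\sum_{n\in\BB_N}a_ne(n\xi)\Big\|_{L^p(\TT)}
  \lesssim X_0+\sum_{j\ge1}q^{j-1}G(N/2)\lesssim G(N/2).
\]
Proposition \ref{prop:block} with $X=N/2$ gives $|\BB_N|\gtrsim N\psi(N/2)$,
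that is, $G(N/2)\lesssim N^{-1/p}|\BB_N|$. Together with \eqref{eq:lower}, this
proves \eqref{eq:maj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Since $c_2<6/5$, we have $3\beta<1/2<\gamma\le1$, and so
$\kappa\ge\gamma-3\beta>0$. In our notation
$p(c_1,c_2)=2+12\beta/(\gamma-3\beta)$. If $\beta>0$, this is strictly larger
than $2+4\beta/\kappa$, and Theorem \ref{thm:2} applies to every
$p\ge p(c_1,c_2)$. If $\beta=0$, Theorem \ref{thm:2} covers every $p>2$, and the
case $p=2$ follows from Parseval's identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} G.~F. Bachelis, \emph{On the upper and lower majorant properties in
$L^p(G)$}, Quart. J. Math. Oxford (2) \textbf{24} (1973), 119--128.

\bibitem{Bo} J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J.
Math. \textbf{67} (1989), 291--311.

\bibitem{CCH} J.~Chapman, S.~Chow and P.~Holdridge, \emph{Additive Ramsey theory
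over Piatetski-Shapiro numbers}, arXiv:2410.14427.

\bibitem{D} L.~Daskalakis, \emph{Roth's theorem and the Hardy--Littlewood
majorant problem for thin subsets of primes}, arXiv:2212.14513.

\bibitem{GK} S.~W. Graham and G.~Kolesnik, \emph{Van der Corput's method of
exponential sums}, London Math. Soc. Lecture Note Ser., vol.~126, Cambridge
University Press, 1991.

\bibitem{G} B.~Green, \emph{Roth's theorem in the primes}, Ann. of Math. (2)
\textbf{161} (2005), 1609--1636.

\bibitem{GR} B.~Green and I.~Z. Ruzsa, \emph{On the Hardy--Littlewood majorant
problem}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 511--517.

\bibitem{GT} B.~Green and T.~Tao, \emph{Restriction theory of the Selberg sieve,
with applications}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{Notes on the theory of
series (XIX): a problem concerning majorants of Fourier series}, Quart. J. Math.
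Oxford \textbf{6} (1935), 304--315.

\bibitem{HH} K.~Henriot and K.~Hughes, \emph{Discrete restriction estimates of
epsilon-removal type for $k$th-powers and $k$-paraboloids}, arXiv:1610.03984.

\bibitem{KMT} B.~Krause, M.~Mirek and B.~Trojan, \emph{On the Hardy--Littlewood
majorant problem for arithmetic sets}, arXiv:1505.00409.

\bibitem{MS} G.~Mockenhaupt and W.~Schlag, \emph{On the Hardy--Littlewood
majorant problem for random sets}, J. Funct. Anal. \textbf{256} (2009),
1189--1237.

\bibitem{M} H.~L. Montgomery, \emph{Ten lectures on the interface between
analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. in
Math., vol.~84, Amer. Math. Soc., 1994.

\bibitem{SDP} Y.-C. Sun, S.-S. Du and H.~Pan, \emph{Vinogradov's theorem with
Piatetski-Shapiro primes}, arXiv:1912.12572.

\bibitem{T} P.~A. Tomas, \emph{A restriction theorem for the Fourier transform},
Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

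\bibitem{ZZ} R.~Zhu and T.~Zhang, \emph{Better than square-root cancellation and
Gaussian behavior on Piatetski-Shapiro sequences}, arXiv:2608.15807.

\end{thebibliography}

\end{document}
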